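\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vs}{\varsigma}
\newcommand{\p}{\partial}
\newcommand{\sub}{\subseteq}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mS}{\mathcal{S}}
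\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness in fluorescent optical tomography]{Uniqueness in fluorescent optical tomography from the emitted light alone}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In Fluorescent Optical Tomography one seeks the concentration of a dye from boundary measurements of the light it emits. The dye changes both the absorption and the diffusion of light, so the problem is nonlinear, and only one component of the governing elliptic system is observed. We prove that, in three dimensions and at any single modulation frequency, the emitted light determines a generic dye among all admissible dyes. At nonzero frequency it also determines the lifetime of the dye and the absorption and scattering of the tissue, provided these are known near the boundary. For dyes supported in the interior, arbitrary patches of sources and detectors suffice. In the continuous wave model with dye-independent diffusion, every bounded dye with three or more separate inclusions is determined. As a consequence, the PDE-constrained $L^p$ and $L^\infty$ minimisers introduced by Katzourakis converge, for a generic true dye, to that dye.
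\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{Section1}

Fluorescent Optical Tomography (FOT) images a body by means of a dye which accumulates in the structures of interest, for instance in tumours. The body is illuminated from its surface. The dye absorbs part of this excitation light and re-emits it at a longer wavelength, and the emitted light is recorded on the surface through a filter. From these recordings one wishes to find the concentration of the dye.

Let $\Om \Subset \R^3$ be the body and $\mathrm n$ its outer unit normal. For a boundary source $s$ modulated at a frequency $\omega$, the excitation fluence $u$ and the emission fluence $v$ solve
\begin{equation} \label{1.1}
\left\{\ \
\begin{array}{ll}
-\div(A\D u)+Ku=0, & \text{ in }\Om,\\
-\div(A\D v)+Kv=Hu, & \text{ in }\Om,\\
A\,\p_{\mathrm n}u+\gamma u=s, & \text{ on }\p\Om,\\
A\,\p_{\mathrm n}v+\gamma v=0, & \text{ on }\p\Om,
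\end{array}
\right.
\end{equation}
where $\gamma>0$ and $\D$ is the gradient. In applications
\begin{equation} \label{1.2}
A=\frac{1}{3(\mu_{ai}+\mu_s'+\xi)},\qquad K=\mu_{ai}+\xi+\frac{i\omega}{\mathrm c},\qquad H=\frac{\phi\,\xi}{1-i\omega\tau}.
\end{equation}
Here $\xi(x)\geq0$ is the absorption due to the dye, $\tau(x)$ is its lifetime, and $\mu_{ai}(x),\mu_s'(x)$ are the absorption and the reduced scattering of the tissue. The positive constants $\phi$ and $\mathrm c$ are the quantum efficiency and the speed of light. The measurements form the \emph{emission map}
\[
\F\ :\ s\longmapsto v|_{\p\Om}.
\]

Katzourakis \cite{K1} formulated the recovery of $\xi$ as the minimisation of an $L^p$ or $L^\infty$ misfit of $v$ over the class $W^{2,m}(\Om;[0,M])$, with \eqref{1.1} as a constraint. He constructed minimisers and derived their variational inequalities; see \cite{EFS} for an earlier least squares analysis. These results leave open whether the emitted light determines $\xi$, and hence whether the minimisers approximate the true dye. This is the question we address.

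If the \emph{excitation map} $\Lambda: s\mapsto u|_{\p\Om}$ is measured as well, uniqueness follows from the method of Sylvester and Uhlmann \cite{SU}, up to the gauge freedom noted by Arridge and Lionheart \cite{AL}. Both fluences are used in reconstruction methods such as \cite{Mi}, and in the time-domain uniqueness theorem of Li and Sun \cite{LS}. Emission data alone have been treated in models which neglect the effect of the dye on $A$ and $K$, and which are therefore linear in $\xi$, see \cite{K2,SZ}. In \eqref{1.1}--\eqref{1.2}, the measured light has travelled through the unknown medium, and the Cauchy data of the system are incomplete at every boundary point. Equality of two emission maps therefore does not give the usual orthogonality relation. For the same reason, the recent results on the local and the anisotropic Calder\'on problem \cite{O,UW} do not apply. A related difficulty arises in passive imaging, where M\"uller and Hohage \cite{MH} recover the Dirichlet-to-Neumann map by using two measurement surfaces and exterior sources. We know of no earlier interior uniqueness theorem for \eqref{1.1}--\eqref{1.2} from $\F$ alone.

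We prove the following. No smallness or analyticity is assumed, and no condition of genericity is placed on the competing coefficients.
\begin{enumerate}
\item At any single frequency, $\F$ determines a generic $\xi\in W^{2,m}(\Om;[0,M])$ among all dyes of this class. The generic set is a dense $G_\delta$, and it is open if $m=\infty$. The tissue need only be known near $\p\Om$: if $\omega\neq0$, then $\F$ determines all four functions $\xi,\tau,\mu_{ai},\mu_s'$ (Theorem \ref{th-generic}).
\item Among dyes supported in the interior, a generic one is determined by sources and detectors on two arbitrary, possibly disjoint, boundary patches. Here genericity also holds in the $C^\infty$ topology (Theorem \ref{th-interior}).
\item If $\omega=0$ and the diffusion does not depend on the dye, then \emph{every} bounded dye with at least three separate inclusions is determined by such partial data (Theorem \ref{th-three}).
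\end{enumerate}
The exceptional set in Theorem \ref{th-generic} can be nonempty (Theorem \ref{th-example}). That example varies the tissue together with the dye. We do not settle whether every dye is determined when the tissue is known throughout $\Om$, and we do not treat the anisotropic tissues allowed in \cite{K1}.

The idea behind all three results is that certain features of the dye act as detectors of the unmeasured excitation light. In (1) these are small irregularities of $\xi$ next to the boundary. This is in the spirit of the principle that singularities scatter \cite{BPS,CV}, and of the notion of true roughness for paths \cite{FS}. In (2) they are faint isolated inclusions. In (3) the inclusions detect one another, and the proof ends with a count of dimensions.

Section \ref{Section2} contains preliminaries. Results (1), (2) and (3) are proved in Sections \ref{Section3}, \ref{Section4} and \ref{Section5}, and the example is given in Section \ref{Section6}. In Section \ref{Section7} we deduce the convergence of the minimisers of \cite{K1} to the true dye (Theorem \ref{th-convergence}).

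\section{The direct problem and the case of two measured fluences} \label{Section2}

Throughout, $\Om\Subset\R^3$ is a domain with smooth connected boundary, $\gamma,M>0$ and $3<m\leq\infty$. We set
\[
\mX:=W^{2,m}(\Om;[0,M]),\qquad \beta:=2-\frac3m\in(1,2],
\]
so that $\mX\sub C^{1,\beta-1}(\overline\Om)$. We fix smooth functions $a:\overline\Om\times[0,M]\to\R$ and $k,h:\overline\Om\to\C$ with
\begin{equation} \label{2.1}
a>0,\qquad \dot a\leq0,\qquad \Re k>0,\qquad \Re h>0,
\end{equation}
where the dot is the derivative in the last variable. A dye $\xi$ gives the coefficients
\[
\fm_\xi:=(A,K,H)=\big(a(\cdot,\xi),\,k+\xi,\,h\xi\big).
\]
This covers \eqref{1.2}, with smooth positive $\mu_{ai},\mu_s',\tau$, for every $\omega\in\R$. To allow for unknown tissue in the interior we use a larger class.

\begin{definition} \label{def-medium}
A \emph{medium} is a triple $\fm=(A,K,H)$ of $W^{2,m}$ functions, with $A>0$ and $\Re K>0$ on $\overline\Om$, which coincides near $\p\Om$ with $\fm_\xi$ for some $\xi\in\mX$. We call $\xi$ a dye of $\fm$. The \emph{invariants} of $\fm$ are
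\[
q:=\frac{\Delta\sqrt A}{\sqrt A}+\frac KA\in L^m(\Om),\qquad \varrho:=\frac HA,
\]
and we put $d(\fm_1,\fm_2):=\|q_1-q_2\|_{W^{-1,2}(\Om)}+\|\varrho_1-\varrho_2\|_{L^\infty(\Om)}$.
\end{definition}

Since $t\mapsto t/a(x,t)$ is strictly increasing,
\begin{equation} \label{2.2}
d(\fm_\xi,\fm_{\xi'})=0\quad\Longrightarrow\quad \xi=\xi'.
\end{equation}
For $R\in\N$, let $\fM_R$ consist of the media for which $A,K,H,\xi$ have $W^{2,m}$ norms at most $R$, $A\geq 1/R$, $\Re K\geq1/R$, and $\fm=\fm_\xi$ within distance $1/R$ of $\p\Om$. This set is compact in $C^1(\overline\Om)$, and $d$ is continuous in that topology. Convergence of media will always mean $C^1$ convergence.

All pairings are complex bilinear. Define $L:W^{1,2}(\Om)\to W^{1,2}(\Om)^*$ by
\[
\langle Lu,w\rangle:=\int_\Om\big(A\,\D u\cdot\D w+Kuw\big)+\gamma\int_{\p\Om}uw .
\]
By the Lax--Milgram theorem $L$ has an inverse $G$. Both $G$ and $W:=GHG$ are symmetric. We regard $g\in L^2(\Om)$ and $s\in L^2(\p\Om)$ as functionals. Then \eqref{1.1} reads $u=Gs$, $v=Ws$, and $\Lambda s$, $\F s$ are the traces of these functions. We write $\F_\fm$ or $\F_\xi$ to show the dependence on the coefficients.

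Standard elliptic theory gives, uniformly on $\fM_R$,
\begin{equation} \label{2.3}
\begin{gathered}
\|G(g+s)\|_{W^{1,2}}\leq C\big(\|g\|_{L^{6/5}(\Om)}+\|s\|_{L^{4/3}(\p\Om)}\big),\\
\|Gg\|_{W^{2,2}}\leq C\|g\|_{L^2},\qquad \|Gg\|_{W^{1,6/5}}\leq C\|g\|_{L^1}.
\end{gathered}
\end{equation}
The last estimate is dual to $G:(W^{1,6/5})^*\to W^{1,6}\sub L^\infty$. For a fixed smooth interior or boundary source, the Schauder estimates \cite[Chapter 6]{GT} bound $u$ and $v$ in $C^{2,\vartheta}(\overline\Om)$, where $\vartheta:=(\beta-1)/2$. Hence they depend continuously in $C^2(\overline\Om)$ on $\fm\in\fM_R$.

We also use unique continuation for $-\div(A\D u)+Ku=0$ in a connected open set, with $A$ smooth and $K$ bounded. A solution is zero if it vanishes on an open subset, or if its Cauchy data vanish on an open piece of smooth boundary. For real coefficients it suffices that it vanishes on a set of positive measure \cite{FG}.

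Given two media and two functionals $g_1,g_2$, let $u_i:=G_ig_i$ and $v_i:=W_ig_i$. The resolvent identity $G_1-G_2=-G_1(L_1-L_2)G_2$ yields
\begin{equation} \label{2.4}
\begin{split}
\big\langle (W_1-W_2)g_2,g_1\big\rangle=\int_\Om(H_1-H_2)u_1u_2&-\big\langle(L_1-L_2)u_2,v_1\big\rangle\\
&-\big\langle(L_1-L_2)u_1,v_2\big\rangle .
\end{split}
\end{equation}

The next two results are versions of the classical arguments of \cite{F,SU}. We include the proofs because we need uniform convergence of the remainders.

\begin{lemma}[Exponential solutions] \label{le-cgo}
Let $V\sub\R^3$ be bounded and open, and let $q\in L^2(V;\C)$. For all large $\zeta\in\C^3$ with $\zeta\cdot\zeta=0$, the equation $\Delta U=qU$ has a solution $U=e^{\zeta\cdot x}(1+r_\zeta)\in W^{2,2}(V)$, and $\|r_\zeta\|_{L^\infty(V)}\to0$ as $|\zeta|\to\infty$.

Consequently, if $q_1,q_2\in L^2(V;\C)$ and a finite measure on $V$ annihilates all products $U_1U_2$ of $W^{2,2}$ solutions of $\Delta U_i=q_iU_i$, then the measure is zero.
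\end{lemma}

\begin{proof}
Rotate so that $\Re\zeta=\la e_1$ with $\la>0$, and write $x=(x_1,\bar x)$. With $J_0$ the Bessel function, put
\[
4\pi\mathcal E(x):=\frac1{|x|}-\int_0^\la e^{\sigma x_1}J_0(\sigma|\bar x|)\,d\sigma .
\]
The integral is harmonic in $\R^3$, so $\mathcal E$ is a fundamental solution of $-\Delta$. By the formula $|x|^{-1}=\int_0^\infty e^{-\sigma|x_1|}J_0(\sigma|\bar x|)\,d\sigma$, the function $4\pi e^{-\la x_1}\mathcal E$ equals
\[
\int_\la^\infty e^{-(\sigma-\la)|x_1|}J_0(\sigma|\bar x|)\,d\sigma\quad\text{or}\quad
\frac{e^{-\la x_1}}{|x|}-\int_0^\la e^{-(\la-\sigma)x_1}J_0(\sigma|\bar x|)\,d\sigma,
\]
according as $x_1<0$ or $x_1>0$. Both integrals are bounded by $1/|x_1|$. They are also bounded by $C/|\bar x|$, by the second mean value theorem, since $J_0$ has a bounded primitive. They tend to zero almost everywhere as $\la\to\infty$, because $J_0$ vanishes at infinity. Thus $g_\zeta:=e^{-\zeta\cdot x}\mathcal E$ is dominated by $C/|x|$ and tends to zero in $L^2_{\rm loc}$. Extend $q$ by zero. The equation $r=-g_\zeta*(q(1+r))$ is then solved in $L^\infty(V)$ by a Neumann series, and $r\to0$.

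For the last assertion, write any $ip\in i\R^3$ as $\zeta_1+\zeta_2$ with $\zeta_i\cdot\zeta_i=0$ and $|\zeta_i|\to\infty$. It follows that the Fourier transform of the measure vanishes.
\end{proof}

\begin{proposition}[Two measured fluences] \label{pr-both}
If two media satisfy $A_1=A_2$ and $\D A_1=\D A_2$ on $\p\Om$, $\Lambda_1=\Lambda_2$ and $\F_1=\F_2$, then $d(\fm_1,\fm_2)=0$.
\end{proposition}

\begin{proof}
The function $U=\sqrt A\,u$ solves
\begin{equation} \label{2.5}
\Delta U=qU\ \text{ in }\Om,\qquad \p_{\mathrm n}U+\Big(\frac\gamma A-\frac{\p_{\mathrm n}A}{2A}\Big)U=\frac{s}{\sqrt A}\ \text{ on }\p\Om .
\end{equation}
The boundary condition is the same for both media, and every $W^{2,2}$ solution of the equation arises from some $s$. By Green's formula, $\Lambda_1=\Lambda_2$ gives $\int(q_1-q_2)U_1U_2=0$ for all solutions. Hence $q_1=q_2$ by Lemma \ref{le-cgo}, and each source produces the same $U$ in both media. Since $\int_{\p\Om}(\F s)s'=\int_\Om\varrho\,UU'$, the lemma also gives $\varrho_1=\varrho_2$.
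\end{proof}

\section{Generic uniqueness for the inverse problem} \label{Section3}

The main result of this section is the following.

\begin{theorem}[Generic uniqueness] \label{th-generic}
There is a dense $G_\delta$ set $\mG\sub\mX$, which is open if $m=\infty$, with the following property. If $\xi\in\mG$ and $\fm$ is any medium with $\F_\fm=\F_\xi$, then $\fm$ and $\fm_\xi$ have the same invariants $q$ and $\varrho$. In particular, for $\xi\in\mG$:

\smallskip
\noindent{\rm (A)} If $\xi'\in\mX$ and $\F_{\xi'}=\F_\xi$, then $\xi'=\xi$.

\smallskip
\noindent{\rm (B)} If $\F_\fm=\F_\xi$ and both media have the form \eqref{1.2}, with the same constants $\phi$, $\mathrm c$ and $\omega\neq0$, then they have the same $\xi$, $\tau$, $\mu_{ai}$ and $\mu_s'$ throughout $\Om$.
\end{theorem}

The proof uses two blow-up arguments at a boundary point $x_0$. In the first, the source and the test function both concentrate at $x_0$, as in boundary determination for the conductivity equation \cite{KV,B}. It shows that dyes with equal data have the same blow-ups. In the second, the source is fixed and only the test function concentrates. The common blow-up then detects the difference of the excitation fluences.

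Take orthonormal coordinates in which $x_0=0$ and $\mathrm n(x_0)=-e_3$, and write $y=(y',t)\in\R^2\times\R$ for the rescaled variable. Let $\Psi$ be the space of harmonic functions
\[
\psi(y)=\int_{\R^2}b(p)\,e^{ip\cdot y'-|p|t}\,dp,\qquad b\in C_c^\infty(\R^2\setminus\{0\}).
\]
It is closed under differentiation. To $\psi$ we associate
\[
Z(y):=\int_{\R^2}b(p)\,\frac{1+|p|t}{2|p|^2}\,e^{ip\cdot y'-|p|t}\,dp,
\]
which satisfies $-\Delta Z=\psi$ and $\p_tZ|_{t=0}=0$. Both functions decrease rapidly, with all their derivatives, on every half-space $\{t\geq-C\}$.

Fix $\chi\in C^\infty_c(B_1(0))$ equal to one near the origin. Put $\psi^\e(x):=\chi(x/\sqrt\e)\,\psi(x/\e)$, and define $Z^\e$ likewise. On $\Om\cap B_{\sqrt\e}(0)$ we have $x_3/\e\geq-C$. Hence, on $\overline\Om$ and for all $l$ and $N$,
\[
|\D^l\psi^\e|+|\D^lZ^\e|\leq C\e^{-l}(1+|x|/\e)^{-N},
\]
and all terms containing a derivative of $\chi$ are $O(\e^\infty)$. Moreover,
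\begin{equation} \label{3.1}
\int_\Om P\,\psi^\e=O(\e^\infty),
\end{equation}
uniformly for $P$ bounded in $C^\infty$ near $x_0$. To see this, write $\Om=\{x_3>\varphi(x')\}$ locally, and substitute $x=(\e y',\varphi(\e y')+\e t)$ with $t>0$. Expand $P(x)\,\psi(y',t+\varphi(\e y')/\e)$ in powers of $\e$ by Taylor's formula. The remainders decrease rapidly in $y$, since $\varphi(\e y')/\e$ is bounded on the support of the cut-off. Each coefficient is a sum of polynomials times derivatives of $\psi$. Its integral in $y'$ is zero, because $b$ vanishes near $p=0$.

\begin{lemma}[Concentrated solutions] \label{le-concentrated}
Let $\fm\in\fM_R$ and $\psi\in\Psi$. There is a source $s$, supported in $\p\Om\cap B_{\sqrt\e}(0)$, for which the solution of \eqref{1.1} is $u=u^0+r$, $v=v^0+r'+r''$, where
\[
u^0=A^{-1/2}\psi^\e,\qquad v^0=H(0)A(0)^{-3/2}\e^2Z^\e,
\]
and, uniformly on $\fM_R$,
\[
\|r\|_{W^{1,6/5}}+\|r''\|_{W^{1,6}}\leq C\e^{1+\beta},\quad \|r\|_{W^{1,2}}\leq C\e^{\frac12+\beta},\quad \|r'\|_{W^{1,2}}\leq C\e^{\frac72}.
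\]
\end{lemma}

\begin{proof}
Let $s:=A\p_{\mathrm n}u^0+\gamma u^0$. Then $Lu^0=s+g$ with $g=\sqrt A\,(q-\Delta)\psi^\e$, so $r=-Gg$. H\"older's inequality gives $\|g\|_{L^p}\leq C\e^{3/p-3/m}$ for $1\leq p\leq2$. The cases $p=1$ and $p=6/5$ give the bounds on $r$, by \eqref{2.3}. Set $r'':=G(Hr)$. Its bound follows from \eqref{2.3} and the embeddings $W^{1,6/5}\sub L^2$ and $W^{2,2}\sub W^{1,6}$.

It remains to estimate $r':=G(Hu^0)-v^0$. In the interior part of $Lr'$ the leading terms cancel at the origin, so this part is $O\big(\e(1+|x|/\e)^{-N}\big)$. On $\p\Om$ we have $\mathrm n=-e_3+O(\e|y|)$ and $t=O(\e|y|^2)$. Since $\p_tZ=0$ at $t=0$, the boundary part is $O\big(\e^2(1+|x|/\e)^{-N}\big)$. Their norms in $L^{6/5}(\Om)$ and $L^{4/3}(\p\Om)$ respectively are $O(\e^{7/2})$.
\end{proof}

\begin{lemma}[The half-space problem] \label{le-halfspace}
Let $\theta_1,\theta_2\geq0$, and let $f_*$ be continuous on $\R^3_+=\{t>0\}$ with $|f_*|\leq C(1+t)^2$. If
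\begin{equation} \label{3.2}
\int_{\R^3_+}f_*\big(\psi_1\psi_2+\theta_1\D Z_1\cdot\D\psi_2+\theta_2\D\psi_1\cdot\D Z_2\big)=0
\end{equation}
for all $\psi_1,\psi_2\in\Psi$, then $f_*=0$.
\end{lemma}

\begin{proof}
For plane waves with frequencies $p_1,p_2$, the bracket in \eqref{3.2} equals $(\alpha_0+t\alpha_1)e^{i\ell\cdot y'-\vs t}$, where $\ell=p_1+p_2$, $\vs=|p_1|+|p_2|$ and
\[
\alpha_0=1-\frac{p_1\cdot p_2}2\Big(\frac{\theta_1}{|p_1|^2}+\frac{\theta_2}{|p_2|^2}\Big),\qquad
\alpha_1=\frac{|p_1||p_2|-p_1\cdot p_2}2\Big(\frac{\theta_1}{|p_1|}+\frac{\theta_2}{|p_2|}\Big).
\]
By density, \eqref{3.2} extends from amplitudes $b_1(p_1)b_2(p_2)$ to all test functions on $(\R^2\setminus\{0\})^2$. Fix $\vs>0$ and a small $\delta>0$. For $|\ell|<\delta\vs$ set
\[
p_1(\ell):=\Big(\frac{\vs^2-|\ell|^2}{2(\vs-\ell_1)},0\Big),\qquad p_2(\ell):=\ell-p_1(\ell),
\]
so that $|p_1(\ell)|+|p_2(\ell)|=\vs$. Take as amplitude a test function $b(\ell)$ times an approximate identity in $p_1-p_1(\ell)$. The functions paired with $f_*$ then converge in the Schwartz class of $\overline{\R^3_+}$. Let $\Phi_\vs(y'):=\int_0^\infty f_*(y',t)e^{-\vs t}dt$, and let $\widehat\Phi_\vs$ be its Fourier transform with kernel $e^{i\ell\cdot y'}$. In the limit we obtain
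\[
\alpha_0\,\widehat\Phi_\vs=\alpha_1\,\p_\vs\widehat\Phi_\vs\quad\text{as distributions on }\{|\ell|<\delta\vs\}.
\]
Here $\alpha_0$ and $\alpha_1/\vs$ are smooth real functions of $\ell/\vs$. Their values at zero are $1+\bar\theta$ and $\bar\theta$, where $\bar\theta=(\theta_1+\theta_2)/2$.

Let $b\in C_c^\infty(\{|\ell|<\delta\vs_0\})$. We claim that $\langle\widehat\Phi_{\vs_0},b\rangle=0$. This is immediate if $\bar\theta=0$. Otherwise, for $\delta$ small, the equation reads $\vs\,\p_\vs\widehat\Phi_\vs=c(\ell/\vs)\widehat\Phi_\vs$ with $c$ smooth and positive. The functions
\[
b_\vs(\ell):=b(\ell)\exp\Big(-\int_{\vs_0}^\vs c(\ell/\sigma)\frac{d\sigma}\sigma\Big),\qquad \vs\geq\vs_0,
\]
are bounded in $C_c^\infty$, and $\langle\widehat\Phi_\vs,b_\vs\rangle$ does not depend on $\vs$. Since $\|\Phi_\vs\|_{L^\infty}\to0$ as $\vs\to\infty$, the claim follows.

Thus, for every $b\in C_c^\infty(\R^2)$, the Laplace transform of $t\mapsto\int f_*(y',t)\,\widehat b(y')\,dy'$ vanishes on a half-line. Hence $f_*=0$.
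\end{proof}

\begin{proposition}[Equal data give equal blow-ups] \label{pr-boundary}
If two media with dyes $\xi_1,\xi_2$ have the same emission map, then $\xi_1=\xi_2$ and $\D\xi_1=\D\xi_2$ on $\p\Om$. If $(\fm_1^j,\fm_2^j)$ is a sequence of such pairs in $\fM_R$ and $\e_j\to0$, then at every boundary point
\[
\e_j^{-\beta}\,(\xi_1^j-\xi_2^j)(\e_jy)\longrightarrow0\quad\text{locally uniformly in }\R^3_+ .
\]
\end{proposition}

\begin{proof}
Consider a sequence of such pairs and put $f:=\xi_1-\xi_2$; we omit the index $j$. Suppose, for some $\sigma\in[0,\beta]$, that $|f|\leq C|x|^\sigma$ and $\e^{-\sigma}f(\e y)\to f_*(y)$, with $f_*$ as in Lemma \ref{le-halfspace}. We show that $f_*=0$. We may assume that the numbers $\xi_i(0)$ converge.

Insert the solutions of Lemma \ref{le-concentrated} for $(\fm_1,\psi_1)$ and $(\fm_2,\psi_2)$ in \eqref{2.4}, whose left-hand side is zero. The differences of the coefficients are $O(|x|^\sigma)$ on all of $\Om$. For $l=0,1$ we have
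\[
\big\||x|^\sigma\D^lu_i^0\big\|_{L^p}+\e^{-2}\big\||x|^\sigma\D^lv_i^0\big\|_{L^p}\leq C\e^{\sigma-l+3/p}.
\]
By H\"older's inequality, the terms containing a remainder are bounded by the following powers of $\e$. The first two columns come from $H_1-H_2$, and the others from $L_1-L_2$.
\[
\begin{array}{c|c||c|c|c|c|c}
u^0,r & r,r & u^0,r' & u^0,r'' & r,v^0 & r,r' & r,r''\\ \hline
\sigma+\frac52+\beta & 2+2\beta & \sigma+4 & \sigma+\frac52+\beta & \sigma+3+\beta & 4+\beta & 2+2\beta
\end{array}
\]
All these exponents exceed $3+\sigma$, since $\beta>1$ and $\sigma\leq\beta$. The terms $\int(K_1-K_2)u^0v^0$ are $O(\e^{5+\sigma})$.

Divide \eqref{2.4} by $\e^{3+\sigma}h(0)(A_1(0)A_2(0))^{-1/2}$ and pass to the limit by dominated convergence. We obtain \eqref{3.2} with
\[
\theta_i=-\lim\ \frac{\xi_i(0)}{A_i(0)}\int_0^1\dot a\big(0,\xi_2(0)+\la f(0)\big)\,d\la\ \geq\ 0 .
\]
Hence $f_*=0$.

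For a constant sequence, the choice $\sigma=0$, $f_*=f(0)$ shows that $f=0$ on $\p\Om$. The choice $\sigma=1$, $f_*=t\,\p_3f(0)$ then shows that $\D f=0$ on $\p\Om$. For a general sequence we therefore have $|f|\leq C\dist(\cdot,\p\Om)^\beta$. The functions $\e^{-\beta}f(\e\,\cdot)$ are locally bounded in $C^{1,\beta-1}$, and every limit satisfies $|f_*|\leq Ct^\beta$. The case $\sigma=\beta$ shows that every limit is zero.
\end{proof}

We turn to the second blow-up. For $\theta\geq0$ and a function $\eta$ of polynomial growth, define
\[
\mM_{\theta,\eta}(\psi):=\int_{\R^3_+}\eta\,\big(\psi-\theta\,t\,\p_t\psi\big),\qquad\psi\in\Psi .
\]

\begin{definition} \label{def-rough}
Let $(\xi^j)$ be bounded in $\mX$ and converge uniformly to $\xi$, where $0<\xi<M$ on $\overline\Om$. Let $l^j$ be the first order Taylor polynomial of $\xi^j$ at $x_0\in\p\Om$, and let $\theta$ be the value of $-\xi\,\dot a(\cdot,\xi)/a(\cdot,\xi)$ at $x_0$. The sequence is \emph{rough at $x_0$} if, for some $\e_j\to0$,
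\[
\e_j^{-\beta}(\xi^j-l^j)(\e_jy)\longrightarrow\eta(y)\quad\text{locally uniformly in }\R^3_+,
\]
and the vectors $\mM_{\theta,\eta}(\D\psi)$, $\psi\in\Psi$, span $\C^3$.
\end{definition}

The rescaled functions and their gradients are bounded by $C|y|^\beta$ and $C|y|^{\beta-1}$, and the convergence automatically holds in $C^1_{\rm loc}$.

\begin{proposition}[Roughness detects the excitation light] \label{pr-rough}
Let $\xi^j\to\xi$ be rough at every point of a dense subset of $\p\Om$. If $\fm^j\to\fm$ in $\fM_R$ and $\F_{\fm^j}=\F_{\xi^j}$ for all $j$, then $d(\fm,\fm_\xi)=0$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Fix a point $x_0=0$ of roughness and a smooth source $s$. We use the index $1$ for $\fm_{\xi^j}$ and the index $2$ for $\fm^j$, and omit $j$. Put
\[
w:=u_1-u_2,\qquad z:=v_1-v_2,\qquad f:=\xi_1-\xi_2,\qquad g:=\log(A_1/A_2).
\]
By Proposition \ref{pr-boundary}, $f$ and $g$ vanish with their gradients on $\p\Om$. The equality of the data and the Robin condition give $z=0$ and $\D z=0$ on $\p\Om$. Subtracting the equations for $v_1$ and $v_2$, we find near the origin
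\[
-\Delta z=\D\log A_1\cdot\D z+\D g\cdot\D v_2-\frac{K_1}{A_1}z+\varrho_1w+O(|f|).
\]
At the origin, all second derivatives of $z$ other than $\p_3^2z$ vanish. The equation therefore gives
\begin{equation} \label{3.3}
\D z(x)=-\varrho_1(0)\,w(0)\,x_3\,e_3+O(|x|^{1+\vartheta}).
\end{equation}
Let $A_0,q_0,\varrho_0$ be the coefficients for the affine dye $l^j$. They are smooth near the origin, uniformly for large $j$. The equation for $z$ becomes
\begin{equation} \label{3.4}
\begin{split}
-\Delta\big(\sqrt{A_0}\,z\big)={}&\sqrt{A_0}\,\Big[\D\log\frac{A_1}{A_0}\cdot\D z+(\varrho_1-\varrho_0)w+\D g\cdot\D v_2\Big]\\
&+P+O\big(|f|+|x|^{2+\vartheta}\big).
\end{split}
\end{equation}
Here $P$ is obtained from $\sqrt{A_0}\,(\varrho_0w-q_0z)$ by replacing $w$ and $z$ with their second order Taylor polynomials.

\emph{Step 2.} Multiply \eqref{3.4} by $A_0(0)^{-1/2}\e^{-3-\beta}\psi^\e$ and integrate over $\Om$. The left-hand side tends to zero, because $z$ has zero Cauchy data and $\Delta\psi^\e=O(\e^\infty)$. The last line contributes $o(1)$, by \eqref{3.1}, Proposition \ref{pr-boundary} and the inequality $2+\vartheta>\beta$.

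Let $w_s$ and $v_s$ be the limits of $w$ and $v_1$, and let $c_0:=h(0)/a(0,\xi(0))\neq0$. At $x=\e y$, by \eqref{3.3},
\begin{align*}
\e^{-\beta}\,\D\log\frac{A_1}{A_0}\cdot\D z&\longrightarrow c_0\,w_s(0)\,\theta\,t\,\p_t\eta,\\
\e^{-\beta}(\varrho_1-\varrho_0)w&\longrightarrow c_0\,w_s(0)\,(1+\theta)\,\eta .
\end{align*}
After an integration by parts in $t$, these two terms contribute $c_0w_s(0)\mM_{\theta,\eta}(\psi)$ in the limit.

In the term containing $\D g$ we integrate by parts, and then freeze $\sqrt{A_0}\,\D v_2$ at the origin. The error is bounded by
\[
C\e^{-3-\beta}\int_\Om|f|\,\big(|\psi^\e|+|x||\D\psi^\e|\big),
\]
which tends to zero by Proposition \ref{pr-boundary}. Define $\Theta_j(\psi):=\e^{-4-\beta}\int_\Om g\,\psi^\e$ and $b_s^j:=\D v_2(0)=\D v_1(0)$. We have proved that
\begin{equation} \label{3.5}
\Theta_j\big(b_s^j\cdot\D\psi\big)\longrightarrow c_0\,w_s(0)\,\mM_{\theta,\eta}(\psi)\qquad\text{for all }\psi\in\Psi .
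\end{equation}

\emph{Step 3.} We have no bound on $\Theta_j$, but it is linear and does not depend on $s$. Let $s'$ be a second smooth source. Apply \eqref{3.5} to the components of $\D\psi$ and take the product with $b^j_{s'}$. This gives
\[
\Theta_j\big((b_s^j\cdot\D)(b_{s'}^j\cdot\D)\psi\big)\longrightarrow c_0\,w_s(0)\,\D v_{s'}(0)\cdot\mM_{\theta,\eta}(\D\psi).
\]
The left-hand side is symmetric in $s$ and $s'$, and the vectors $\mM_{\theta,\eta}(\D\psi)$ span $\C^3$. Hence $w_s\D v_{s'}=w_{s'}\D v_s$ at $x_0$, and by continuity on all of $\p\Om$. Taking normal components and using the Robin condition, we arrive at
\begin{equation} \label{3.6}
w_s\,\D v_{s'}=w_{s'}\,\D v_s,\qquad w_s\,v_{s'}=w_{s'}\,v_s\qquad\text{on }\p\Om .
\end{equation}

\emph{Step 4.} Suppose that some $w_s$ has no zeros on a nonempty connected open set $\Ga\sub\p\Om$. After shrinking $\Ga$, either $v_s\equiv0$ on $\Ga$ or $v_s$ has no zeros there. In the first case \eqref{3.6} gives $v_{s'}=0$ on $\Ga$. In the second it shows that $v_{s'}/v_s$ is constant on $\Ga$. In both cases, by density of smooth sources, the operator $s'\mapsto(\F_\xi s')|_\Ga$ has rank at most one.

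On the other hand, the sources of Lemma \ref{le-concentrated} for $\fm_\xi$ at a point $x_1\in\Ga$ are supported in $\Ga$ for small $\e$, and
\[
\e^{-3}\int_{\p\Om}(\F_\xi s_1)\,s_2=\e^{-3}\int_\Om h\xi\,(Gs_1)(Gs_2)\longrightarrow\varrho(x_1)\int_{\R^3_+}\psi_1\psi_2 .
\]
Since $\varrho(x_1)\neq0$, two independent real elements of $\Psi$ give a matrix of rank two. This is a contradiction.

Thus $w_s=0$ on $\p\Om$ for every smooth $s$, so $\fm$ and $\fm_\xi$ have the same excitation map. They have the same emission map by continuity. Propositions \ref{pr-boundary} and \ref{pr-both} complete the proof.
\end{proof}

The following observation will be used twice. Let $\mY$ be a complete metric space continuously embedded in $\mX$. Let $(\fC_R)_{R\in\N}$ be an increasing sequence of compact sets of media, each contained in some $\fM_{R'}$. Define
\begin{equation} \label{3.7}
\mU_R:=\Big\{\xi\in\mY\ :\ d(\fm,\fm_\xi)<\tfrac1R\ \text{ for all }\fm\in\fC_R\text{ with }\F_\fm=\F_\xi\Big\}.
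\end{equation}
The complement of $\mU_R$ is closed, since $\fC_R$ is compact and $d$ and $\F$ are continuous. If every $\mU_R$ is dense, then $\bigcap_R\mU_R$ is a dense $G_\delta$ by Baire's theorem. For $\xi$ in this set and $\fm\in\bigcup_R\fC_R$, equality of the emission maps implies $d(\fm,\fm_\xi)=0$.

\begin{proof}[Proof of Theorem \ref{th-generic}]
\emph{Step 1: bumps.} Fix a nonzero, nonnegative $\eta_0\in C_c^\infty(B_1(2e_3))$. For the plane wave $\psi=e^{ip\cdot y'-t}$ with $|p|=1$,
\[
\mM_{\theta,\eta_0}(\D\psi)=(ip,-1)\int\eta_0\,(1+\theta t)\,e^{ip\cdot y'-t}.
\]
The integral has positive real part, since $|y'|<1$ on $\supp\eta_0$. Three distinct unit vectors $p$ give independent vectors $(ip,-1)$. Approximating these plane waves locally, we find $\psi_1,\psi_2,\psi_3\in\Psi$ such that
\[
\mathcal D(\theta,\eta):=\det\big(\mM_{\theta,\eta}(\D\psi_1),\mM_{\theta,\eta}(\D\psi_2),\mM_{\theta,\eta}(\D\psi_3)\big)
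\]
satisfies $|\mathcal D(\theta,\eta_0)|\geq c>0$ for all $\theta\in[0,M\sup|\dot a/a|]$.

Let $(x_i)_{i\in\N}$ be dense in $\p\Om$, and fix coordinates as above at each $x_i$. Take an injection $\nu:\N^2\to\N$ and a small $\e_0>0$. In the coordinates at $x_i$, put
\[
\e_{ij}:=\e_0\,10^{-\nu(i,j)^2},\qquad \eta_{ij}(x):=\e_{ij}^\beta\,\eta_0(x/\e_{ij}).
\]
The bumps $\eta_{ij}$ are bounded in $W^{2,m}(\Om)$. They are supported where $\e_{ij}/2<\dist(\cdot,\p\Om)<3\e_{ij}$, so their supports are disjoint. Rescale at $x_i$ by $\e_{ij}$, as in Definition \ref{def-rough}, and let $j\to\infty$. Then $\eta_{ij}$ becomes $\eta_0$, the bumps of larger scale leave every bounded set, and those of smaller scale tend to zero uniformly.

\emph{Step 2: $m<\infty$.} Use \eqref{3.7} with $\mY=\mX$ and $\fC_R=\fM_R$. Smooth dyes with $0<\xi<M$ on $\overline\Om$ are dense in $\mX$. For such a $\xi$ and small $\delta>0$, the dyes
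\[
\xi^j:=\xi+\delta\sum_{i\leq j}2^{-i}\eta_{ij}
\]
lie within distance $C\delta$ of $\xi$ in $\mX$, and converge to $\xi$ uniformly. Since $\xi$ is smooth and $\beta<2$, their blow-up at $x_i$ along $(\e_{ij})_j$ is $\delta2^{-i}\eta_0$. So the sequence is rough at every $x_i$.

Suppose that $\xi^j\notin\mU_R$ for all $j$. Then there are $\fm^j\in\fM_R$ with $\F_{\fm^j}=\F_{\xi^j}$ and $d(\fm^j,\fm_{\xi^j})\geq1/R$. A convergent subsequence contradicts Proposition \ref{pr-rough}. Hence $\mU_R$ is dense, and we take $\mG:=\{\min\xi>0\}\cap\bigcap_R\mU_R$.

\emph{Step 3: $m=\infty$.} Now $\beta=2$. For $\xi\in\mX$ with $0<\xi<M$ on $\overline\Om$, let $\mathcal D_i(\xi)$ be the supremum of $|\mathcal D(\theta,\eta)|$ over all blow-ups $\eta$ at $x_i$ of the constant sequence $\xi$. Let $\mG$ be the set of these $\xi$ for which $\inf_i\mathcal D_i(\xi)>0$. Proposition \ref{pr-rough}, applied to constant sequences, gives the asserted uniqueness for $\xi\in\mG$.

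If $\eta$ is a blow-up of $\xi$, then any $\tilde\xi$ has, along a subsequence of the same scales, a blow-up $\tilde\eta$ with $|\eta-\tilde\eta|\leq C\|\xi-\tilde\xi\|_{W^{2,\infty}}|y|^2$. Hence $\mathcal D_i$ is locally Lipschitz, uniformly in $i$, and $\mG$ is open.

To prove density, take $\xi$ with $0<\xi<M$ on $\overline\Om$. For each $i$ choose a blow-up $\eta_i$ of $\xi$ at $x_i$ along a subsequence of $(\e_{ij})_j$. The function $\la\mapsto\mathcal D(\theta,\eta_i+\la\eta_0)$ is a cubic polynomial whose leading coefficient has modulus at least $c$. Its modulus is therefore at least $c'\delta^3$ at some $\la_i\in[0,\delta]$, with $c'>0$ independent of $i$. The function $\sum_{i,j}\la_i\eta_{ij}$ has $W^{2,\infty}$ norm at most $C\delta$, and vanishes with its gradient on $\p\Om$. For small $\delta$, adding it to $\xi$ gives an element of $\mG$.

\emph{Step 4.} Part (A) follows from \eqref{2.2}. In (B), the identity $\Im q=\omega/(\mathrm cA)$ gives $A$, and then $q$ and $\varrho$ give $K$ and $H$. Since $\xi>0$, the identity $1/H=(1-i\omega\tau)/(\phi\xi)$ gives $\xi$ and $\tau$. Finally $K$ gives $\mu_{ai}$, and $A$ gives $\mu_s'$.
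\end{proof}

\section{Interior dyes and partial measurements} \label{Section4}

The dyes in $\mG$ are positive up to the boundary. We now consider dyes with compact support in $\Om$, in a known tissue. Let $\Ga_{\rm in},\Ga_{\rm out}\sub\p\Om$ be arbitrary nonempty open sets. Two dyes \emph{have the same partial data} if $\F_{\xi_1}s=\F_{\xi_2}s$ on $\Ga_{\rm out}$ for all $s\in C_c^\infty(\Ga_{\rm in})$. For a nonempty open set $O\Subset\Om$ with smooth boundary, let
\[
\mX_O:=\{\xi\in\mX:\ \supp\xi\sub\overline O\}.
\]

\begin{theorem}[Generic uniqueness from arbitrary patches] \label{th-interior}
Let $m<\infty$. Let $\mY$ be either $\mX_O$, or $\mX_O\cap C^\infty(\overline\Om)$ with the $C^\infty$ topology. There is a dense $G_\delta$ subset of $\mY$, independent of $\Ga_{\rm in}$ and $\Ga_{\rm out}$, whose elements $\xi$ have the following property. If $\xi'\in\mX$ has compact support in $\Om$ and the same partial data as $\xi$, then $\xi'=\xi$.
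\end{theorem}

The next two results require no genericity. They hold for compactly supported dyes $\xi_1,\xi_2$ in either of the following cases:
\[
\text{(i)}\ \ \xi_1,\xi_2\in\mX;\qquad\qquad\text{(ii)}\ \ \dot a\equiv0\ \text{ and }\ \xi_1,\xi_2\in L^\infty(\Om;[0,M]).
\]
Let $E(\xi)$ be the component of $\Om\setminus\supp\xi$ adjacent to $\p\Om$. For a pair of dyes put $E:=E(\xi_1+\xi_2)$ and $S:=\Om\setminus E$. Let $\mS^i$ be the space of compactly supported $u\in W^{2,2}(\Om)$ such that $L_iu=0$ near $S$. Any solution near $S$ becomes an element of $\mS^i$ after multiplication by a cut-off. We write $L_0$ and $G_0$ for the operators without dye, and call the corresponding homogeneous equation the \emph{background equation}.

The first result adapts an argument of Ammari and Uhlmann \cite{AU}.

\begin{lemma}[From partial to full data] \label{le-partial}
Suppose that $\xi_1,\xi_2$ have the same partial data. Let $g\in L^2(\p\Om)$, or let $g\in L^2(\Om)$ have compact support in $E$. Then $W_1g=W_2g$ in $E$. In particular $\F_{\xi_1}=\F_{\xi_2}$. Moreover, with $Tu:=u-G_1(L_1-L_2)u$,
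\begin{equation} \label{4.1}
\int_\Om h\xi_2\,u\tilde u=\int_\Om h\xi_1\,(Tu)(T\tilde u)\qquad\text{for all }u,\tilde u\in\mS^2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $z_g:=(W_1-W_2)g$ solves the background equation in $E$ and satisfies the homogeneous Robin condition. If $s\in C_c^\infty(\Ga_{\rm in})$, then $z_s$ has zero Cauchy data on $\Ga_{\rm out}$, so $z_s=0$ in $E$. By symmetry $\langle z_g,s\rangle=\langle z_s,g\rangle=0$. Thus $z_g$ has zero Cauchy data on $\Ga_{\rm in}$, and it vanishes in $E$. Since $Tu=G_1L_2u$, identity \eqref{4.1} is the equality $\langle W_2g,\tilde g\rangle=\langle W_1g,\tilde g\rangle$ for $g=L_2u$ and $\tilde g=L_2\tilde u$.
\end{proof}

In the next proof we probe the support with exponential solutions composed with an inversion, as in the enclosure method \cite{I,IINSU}. The nonlinearity is handled by a doubling inequality.

\begin{proposition}[The outer support] \label{pr-support}
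If $\xi_1,\xi_2$ have the same partial data, then $E(\xi_1)=E(\xi_2)=E$.
\end{proposition}

\begin{proof}
By symmetry it suffices to exclude $E\subsetneq E(\xi_1)$. In that case $\p E$ meets $E(\xi_1)$. Place the origin in $E$, very close to a point of $\p E\cap E(\xi_1)$, and let $x_1$ be a point of $S$ nearest to the origin. Then $x_1\in\p E\cap E(\xi_1)$, and so $x_1\in\supp\xi_2\setminus\supp\xi_1$.

Let $I(x):=x/|x|^2$. Let $e:=x_1/|x_1|$, let $e'\perp e$ be a unit vector, and put
\[
\varphi(x):=(I(x)-I(x_1))\cdot e,\qquad\varphi'(x):=I(x)\cdot e'.
\]
The set $I(S)$ lies in the closed ball of radius $|I(x_1)|$ about the origin, so $\varphi\leq-c|x-x_1|^2$ on $S$. The Kelvin transform turns $\Delta U=q_2U$ into an equation of the same form. Lemma \ref{le-cgo} therefore gives, for large $\la$, functions $u_\pm\in\mS^2$ such that on $S$
\[
u_\pm=A_2^{-1/2}|x|^{-1}e^{\la(\varphi\pm i\varphi')}(1+o(1)),\qquad|\D u_\pm|\leq C\la e^{\la\varphi}.
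\]
The gradient bound follows from interior estimates on balls of radius $1/\la$.

Put $J(\la):=\int\xi_2e^{\la\varphi}$. Since $\Re h>0$, identity \eqref{4.1} gives
\[
J(2\la)\leq C\,\|Tu_+\|_{L^2(\supp\xi_1)}\,\|Tu_-\|_{L^2(\supp\xi_1)} .
\]
Let $g\in L^2(\supp\xi_1)$ have norm one. Then
\begin{equation} \label{4.2}
\int g\,Tu_\pm=\int g\,u_\pm-\big\langle(L_1-L_2)u_\pm,G_1g\big\rangle .
\end{equation}
The function $G_1g$ is bounded in $W^{1,2}(\Om)$, and in $C^1$ on a fixed neighbourhood of $x_1$ where $\xi_1=0$. This neighbourhood contributes $O(\la^\kappa J(\la))$ to \eqref{4.2}, where $\kappa=1$ in case (i) and $\kappa=0$ in case (ii). The rest of $S$ contributes $O(e^{-c_1\la})$ for some $c_1>0$. Hence $Y(\la):=\la^{2\kappa}(J(\la)+e^{-c_1\la})$ satisfies
\[
Y(2\la)\leq C\,Y(\la)^2\quad\text{for large }\la .
\]

Moreover $Y(\la)\to0$. In case (ii) this follows from dominated convergence. In case (i), $\xi_2$ and $\D\xi_2$ vanish at $x_1\in\p E$. Thus $\xi_2\leq C|x-x_1|^\beta$, and $J(\la)\leq C\la^{-(3+\beta)/2}=o(\la^{-2})$.

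Choose a large $\la_0$ with $CY(\la_0)\leq e^{-1}$. By iteration, $CY(\la)\leq e^{-\la/\la_0}$ for $\la=2^j\la_0$. But $x_1\in\supp\xi_2$ and $\varphi(x_1)=0$, so $J(\la)\geq c_\delta e^{-\delta\la}$ for every $\delta>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-interior}]
Let $\fC_R$ consist of the media $\fm_{\xi'}$ for which $\xi'\in\mX$ has norm at most $R$ and vanishes within distance $1/R$ of $\p\Om$. By Lemma \ref{le-partial} and \eqref{2.2}, it suffices to show that the sets $\mU_R$ of \eqref{3.7} are dense.

The set $C_c^\infty(O;[0,M])$ is dense in $\mY$, by cutting off near $\p O$ and mollifying. Suppose that a neighbourhood of some $\xi$ in this set misses $\mU_R$. Choose concentric open balls $B\Subset B'\Subset O\cap E(\xi)$. By Lemma \ref{le-cgo}, applied with $\pm\zeta$, there are background solutions $\phi_\pm$ near $\overline{B'}$ with $\Re(h\phi_+\phi_-)>0$.

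Fix $\nu\in\N$. Let $Q\sub B$ be a finite union of disjoint closed balls of radius at most $1/\nu$, whose centres are $1/\nu$-dense in $B$. Let $\eta\geq0$ be smooth with support $Q$. For small $\e>0$, the dye $\xi_1:=\xi+\e\eta$ is not in $\mU_R$. So there is $\xi_2$, depending on $\e$, with
\[
\fm_{\xi_2}\in\fC_R,\qquad\F_{\xi_2}=\F_{\xi_1},\qquad d(\fm_{\xi_1},\fm_{\xi_2})\geq1/R .
\]
By Proposition \ref{pr-support}, for this pair $E=E(\xi)\setminus Q$. Along a sequence $\e\to0$ we have $\xi_2\to\xi'$ in $C^1$, where
\begin{equation} \label{4.3}
\fm_{\xi'}\in\fC_R,\qquad\F_{\xi'}=\F_\xi,\qquad d(\fm_\xi,\fm_{\xi'})\geq1/R .
\end{equation}
By Proposition \ref{pr-support} again, $\xi'=0$ in $E(\xi)$. In particular $\sigma_\e:=\int_Q\xi_2\to0$.

\emph{Step 1: $\sigma_\e=O(\e)$.} Solve the homogeneous equation for the dye $\xi_2$ in $B'$, with boundary values $\phi_\pm$. The solutions converge to $\phi_\pm$ in $C^1_{\rm loc}(B')$. A fixed cut-off, equal to one near $\overline B$, turns them into elements $u_\pm$ of $\mS^2$ supported in $B'$. By \eqref{4.2}, the functions $Tu_\pm$ are $O(\e+\sigma_\e)$ in $L^2(\supp\xi)$. They are also bounded in $L^2(\Om)$. Hence \eqref{4.1} gives
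\[
\sigma_\e\leq C\e+C(\e+\sigma_\e)^2,
\]
and so $\sigma_\e\leq C\e$. Along a further subsequence, $\e^{-1}\xi_2|_Q\,dx$ converges weakly* to a measure $\mu$ on $Q$.

\emph{Step 2: the limiting identity.} Let $g$ be a smooth source as in Lemma \ref{le-partial}, and put $u_i=G_ig$, $v_i=W_ig$. Then $(u_1,v_1)$ and $(u_2,v_2)$ converge in $C^1$ to the corresponding fluences $(u,v)$ for $\xi$ and $(u',v')$ for $\xi'$. By Lemma \ref{le-partial}, $v_1=v_2$ in $E(\xi)\setminus Q$, and $v=v'$ in $E(\xi)$.

Let $w\in C_c^\infty(B')$ solve the background equation near $Q$. Then $\langle L_0(v_1-v_2),w\rangle=\langle L_0w,v_1-v_2\rangle=0$. Substitute $L_0v_i=h\xi_iu_i-(L_i-L_0)v_i$, divide by $\e$, and pass to the limit. We get
\begin{equation} \label{4.4}
\int_Q h\,uw\,\eta\,dx-\int_Q h\,u'w\,d\mu=\int_Q\big(\dot a(\cdot,0)\,\D v\cdot\D w+vw\big)\,(\eta\,dx-d\mu).
\end{equation}
First take $g=L_0\tilde w$, where $\tilde w$ has the same properties as $w$. Since $\xi=\xi'=0$ on $B'$, we have $u=u'=\tilde w$ and $v=0$. Then \eqref{4.4} and Lemma \ref{le-cgo} give $\mu=\eta\,dx$.

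Now let $g=s$ be a smooth boundary source. Identity \eqref{4.4} reduces to $\int h\eta\,(u-u')\,w=0$. Choose $w=\phi_+$ near one ball of $Q$ and $w=0$ near the others. The function $h\phi_+(u-u')$ then has a zero weighted mean on each ball. Its Lipschitz constant is bounded independently of $\nu$, and $h\phi_+$ has no zeros. Therefore
\[
|u-u'|\leq C_s/\nu\quad\text{on }B .
\]

\emph{Step 3.} Let $\nu\to\infty$. A subsequence of the dyes $\xi'$ converges to a dye which still satisfies \eqref{4.3} and vanishes in $E(\xi)$. For this dye $u=u'$ on $B$, for every smooth $s$. By unique continuation $u=u'$ in $E(\xi)$, so the excitation maps agree. Proposition \ref{pr-both} now contradicts \eqref{4.3}.
\end{proof}

\section{Dyes with three or more inclusions} \label{Section5}

In this section we assume that
\begin{equation} \label{5.1}
\dot a\equiv0,\qquad k\text{ is real},\qquad h\text{ is a positive constant}.
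\end{equation}
This is the continuous wave case $\omega=0$ of \eqref{1.2}, with a diffusion coefficient which does not depend on the dye. The dye still absorbs both the excitation and the emitted light, so the problem remains nonlinear. Here an explicit condition replaces genericity.

\begin{theorem}[Three inclusions] \label{th-three}
Assume \eqref{5.1}. Let $\xi_1,\xi_2\in L^\infty(\Om;[0,M])$ have compact support in $\Om$ and the same partial data. If $\Om\setminus E(\xi_1)$ has at least three connected components, then $\xi_1=\xi_2$.
\end{theorem}

The set $\Om\setminus E(\xi_1)$ is the support of $\xi_1$ with its cavities filled in. Nothing is assumed about the shapes of its components.

\begin{proof}
We may take $h=1$ and work with real functions. By Proposition \ref{pr-support}, $E=E(\xi_1)$. Split $S$ into three disjoint nonempty compact sets $S_1,S_2,S_3$. Their boundaries lie in $\supp\xi_1$, so $\xi_1>0$ on a subset of positive measure of each.

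Put $\|u\|_i^2:=\int\xi_iu^2$, and let $\mH^i$ be the closure of $\mS^i$ in $L^2(\xi_i\,dx)$. Solutions can be chosen independently near the three sets. Hence $\mH^i=\mH^i_1\oplus\mH^i_2\oplus\mH^i_3$, where the elements of $\mH^i_j$ are supported in $S_j$. For $j\neq l$ define bounded operators
\[
P^i_{lj}:\mH^i_j\longrightarrow\mH^i_l,\qquad P^i_{lj}u:=G_i(\xi_iu)\big|_{S_l}.
\]
The adjoint of $P^i_{lj}$ is $P^i_{jl}$. With $f:=\xi_1-\xi_2$, Lemma \ref{le-partial} and \eqref{2.4} give
\begin{equation} \label{5.2}
\int f\,u_1u_2=\int f\,u_2\,G_1(\xi_1u_1)+\int f\,u_1\,G_2(\xi_2u_2),\qquad u_i\in\mS^i .
\end{equation}

\emph{Step 1: compactness.} Let $u\in\mS^2$. By \eqref{4.1}, $\|Tu\|_1=\|u\|_2$. Since
\[
Tu-u=G_0(\xi_2u-\xi_1Tu),
\]
we get $\|Tu-u\|_{L^2}\leq C\|u\|_2$, and hence $\|u\|_1\leq C\|u\|_2$. The same holds with the indices exchanged. Therefore $u\mapsto fu$ is bounded from $\mH^i$ to $L^2(\Om)$, and the formula
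\[
(Xu_1,u_2)_{\mH^2}:=\int f\,u_1u_2
\]
defines a bounded operator $X:\mH^1\to\mH^2$. It is block diagonal, with blocks $X_j:\mH^1_j\to\mH^2_j$. Since $G_1$ and $G_2$ are compact on $L^2(\Om)$, the right-hand side of \eqref{5.2} shows that $X$ is compact.

\emph{Step 2: commutation.} In \eqref{5.2}, take $u_1$ supported near $S_j$ and $u_2$ supported near $S_l$, with $j\neq l$. The left-hand side vanishes, and we obtain
\[
X_lP^1_{lj}=-P^2_{lj}X_j .
\]
Taking adjoints and exchanging $j$ and $l$ gives $X_l^*P^2_{lj}=-P^1_{lj}X_j^*$. Hence
\begin{equation} \label{5.3}
(X_l^*X_l)\,P^1_{lj}=P^1_{lj}\,(X_j^*X_j).
\end{equation}

\emph{Step 3: injectivity.} We claim that the map
\[
\mH^1_2\oplus\mH^1_3\longrightarrow\mH^1_1,\qquad u=u_2+u_3\longmapsto P^1_{12}u_2+P^1_{13}u_3,
\]
is injective. The function $v:=G_1(\xi_1u)$ solves the homogeneous equation in $\Om\setminus(S_2\cup S_3)=E\cup S_1$. This open set is connected: a component not containing $E$ would be contained in $S_1$, and so be open and closed in $\Om$. If the image of $u$ is zero, then $v$ vanishes on a set of positive measure, and hence in $E\cup S_1$. For $w\in\mS^1$ it follows that
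\[
\int\xi_1uw=\langle L_1v,w\rangle=\langle L_1w,v\rangle=0 .
\]
Thus $u=0$. The same holds for the other two choices of the target component.

\emph{Step 4: counting dimensions.} Let $\la>0$, and let $n_j$ be the dimension of the kernel of $X_j^*X_j-\la$. It is finite by Step 1. By \eqref{5.3}, the injections of Step 3 respect these eigenspaces. Hence
\[
n_2+n_3\leq n_1,\qquad n_3+n_1\leq n_2,\qquad n_1+n_2\leq n_3 .
\]
Adding these inequalities gives $n_1=n_2=n_3=0$. So the compact nonnegative operator $X^*X$ has no positive eigenvalue, and $X=0$. Thus $\int fu_1u_2=0$ for all solutions, and $f=0$ by Lemma \ref{le-cgo}.
\end{proof}

\section{An exceptional dye} \label{Section6}

We show that the set $\mG$ of Theorem \ref{th-generic} cannot be replaced by the set of all smooth positive dyes. The construction uses Laplace representations of radial solutions, as in Simon's approach to inverse spectral theory \cite{Si}.

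\begin{theorem}[Genericity cannot be omitted] \label{th-example}
Let $\Om$ be the unit ball, $\gamma=1$ and $M=5$. There are real $a,k,h$ satisfying \eqref{2.1}, a smooth dye $\xi$ with $0<\xi<M$, and a medium $\fm=(A,K,H)$ with positive entries, such that $\F_\fm=\F_\xi$, while both invariants of $\fm$ differ from those of $\fm_\xi$.
\end{theorem}

\begin{proof}
Let $A:=(2-|x|^2)^2$, and take $a(x,\cdot):=A(x)$, $\xi:=A$, $k:=6\sqrt A-A$ and $h:=1$. The invariants of $\fm_\xi$ are $0$ and $1$. Let $q$ be $\e$ times a fixed nonzero, nonnegative radial function in $C^\infty_c(\Om\setminus\{0\})$, with $\e>0$ small. We seek a radial $\varrho$ such that
\[
\fm:=\big(A,\ 6\sqrt A+Aq,\ A\varrho\big),
\]
whose invariants are $q$ and $\varrho$, has the required properties.

The boundary condition in \eqref{2.5} is $\p_{\mathrm n}U+3U=s$. Put $|x|=e^{-t}$. If $s$ is a spherical harmonic of degree $l$, then $U=|x|^{-1/2}y(t)\,s$, where, with $\kappa=l+\frac12$,
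\[
y''=\big(\kappa^2+e^{-2t}q(e^{-t})\big)y,\qquad\tfrac52y(0)-y'(0)=1,\qquad y(\infty)=0 .
\]
The emission map is diagonal in spherical harmonics. Its eigenvalues are $\int_0^\infty\rho\,y^2dt$, where $\rho(t):=e^{-2t}\varrho(e^{-t})$. For $\fm_\xi$ the solution is $y_0=e^{-\kappa t}/(\kappa+\frac52)$, and the weight is $e^{-2t}$.

Suppose that $q(e^{-t})$ is supported in $[t_0,t_1]\sub(0,\infty)$. The Jost solution, which equals $e^{-\kappa t}$ for $t\geq t_1$, has the representation
\[
y_J(t)=e^{-\kappa t}+\int_t^\infty\mK(t,\sigma)e^{-\kappa\sigma}d\sigma .
\]
The kernel $\mK$ is real, smooth on $0\leq t\leq\sigma$, of size $O(\e)$ in $C^1$, and zero for $t+\sigma\geq2t_1$; see \cite[Chapter 3, \S1]{Ma}. We have $y=y_J/J$, where $J:=\frac52y_J(0)-y_J'(0)$. The representation gives
\[
y_J(t)^2=e^{-2\kappa t}+\int_t^\infty\widetilde\mK(t,\sigma)e^{-2\kappa\sigma}d\sigma,\qquad
\frac{J}{\kappa+\frac52}=1+\int_0^\infty j(t)e^{-2\kappa t}dt .
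\]
Here $\widetilde\mK$ is smooth, of size $O(\e)$, and zero for $\sigma\geq2t_1$. The function $e^{5t}j(t)$ is smooth, of size $O(\e)$, and constant for large $t$.

Let $\rho_*:=e^{-2t}+(2j+j*j)*e^{-2t}$, with convolution on the half-line. Define $\rho$ as the solution of the Volterra equation
\[
\rho(\sigma)+\int_0^\sigma\widetilde\mK(t,\sigma)\rho(t)\,dt=\rho_*(\sigma).
\]
Taking Laplace transforms, we obtain
\begin{equation} \label{6.1}
\int_0^\infty\rho\,y^2\,dt=\frac1{(2\kappa+2)(\kappa+\frac52)^2}=\int_0^\infty e^{-2t}y_0^2\,dt\qquad\text{for all }\kappa>0 .
\end{equation}
Hence $\F_\fm=\F_\xi$.

The function $\rho$ is smooth and equals $e^{-2t}(1+O(\e))$. For large $t$ it has the form $c_0e^{-2t}+(c_1+c_2t)e^{-5t}$. Thus $\varrho$ is positive, and equals $c_0+(c_1-c_2\log|x|)|x|^3$ near the origin. In particular $\varrho\in W^{2,\infty}(\Om)$.

Next we show that $\varrho=1$ near $\p\Om$. For large $\kappa$, both $y$ and $y_0$ are $O(\kappa^{-1}e^{-\kappa t})$. On $[0,t_0]$ their difference is a multiple of $\cosh\kappa t+\frac5{2\kappa}\sinh\kappa t$, so it is $O(\kappa^{-1}e^{-\kappa(2t_0-t)})$. By \eqref{6.1}, the entire function
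\[
\kappa\longmapsto\int_0^{t_0}\big(\rho(t)-e^{-2t}\big)e^{2\kappa(t_0-t)}dt
\]
is bounded on the positive real axis. It has exponential type, is bounded for $\Re\kappa\leq0$, and tends to zero as $\kappa\to-\infty$. By the Phragm\'en--Lindel\"of principle and Liouville's theorem it vanishes. So $\rho=e^{-2t}$ on $[0,t_0]$, and $\fm$ is a medium in the sense of Definition \ref{def-medium}.

Finally, for $s=1$ the strong maximum principle gives $0<y<y_0$ for $t>0$. Hence \eqref{6.1} forces $\varrho\not\equiv1$.
\end{proof}

\section{Convergence of the $L^p$ and $L^\infty$ minimisers to the true dye} \label{Section7}

We return to the minimisation problem of \cite{K1}. Let $m<\infty$. Let the admissible class $\mathcal A$ be either $\mX$, with $\Ga_{\rm in}=\Ga_{\rm out}=\p\Om$, or $\mX_O$, with arbitrary patches. Let $s_1,s_2,\ldots\in C^\infty_c(\Ga_{\rm in})$ have dense span in $L^2(\Ga_{\rm in})$. Let $\xi^\dagger\in\mathcal A$ be the true dye, and suppose that the measurements satisfy
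\[
\|v_i^\delta-\F_{\xi^\dagger}s_i\|_{L^\infty(\Ga_{\rm out})}\leq\delta .
\]
For $p\in[2,\infty]$ and $\alpha>0$, the functional of \cite{K1}, with the PDE constraints solved for, is
\[
\mathrm E_p(\xi):=\sum_{i=1}^N\big\|\F_\xi s_i-v_i^\delta\big\|_{\dot L^p(\Ga_{\rm out})}+\alpha\,\|\D^2\xi\|_{\dot L^m(\Om)} .
\]
Here $\|g\|_{\dot L^p}$ is the $L^p$ norm of $(|g|^2+p^{-2})^{1/2}$ with respect to the normalised measure, and $1/\infty=0$. Minimisers over $\mathcal A$ exist by the direct method, as in \cite{K1}. Once uniqueness is known, their convergence follows from the usual argument of regularisation theory \cite{EKN}.

\begin{theorem}[Convergence to the true dye] \label{th-convergence}
Let $\xi^\dagger$ belong to the generic set of Theorem \ref{th-generic} if $\mathcal A=\mX$, or to one of those of Theorem \ref{th-interior} if $\mathcal A=\mX_O$. Take a sequence of parameters with
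\[
N\to\infty,\qquad\alpha\to0,\qquad\frac N\alpha\Big(\delta+\frac1p\Big)\to0,
\]
where $p=\infty$ is allowed. Then any corresponding minimisers of $\mathrm E_p$ over $\mathcal A$ converge to $\xi^\dagger$ strongly in $W^{2,m}(\Om)$, and hence in $C^1(\overline\Om)$.
\end{theorem}

\begin{proof}
Let $\xi_j$ be the minimisers. Comparison with $\xi^\dagger$ gives
\[
\mathrm E_p(\xi_j)\leq N\Big(\delta+\frac1p\Big)+\alpha\,\|\D^2\xi^\dagger\|_{\dot L^m(\Om)} .
\]
It follows that $\F_{\xi_j}s_i\to\F_{\xi^\dagger}s_i$ in $L^2(\Ga_{\rm out})$ for each $i$, and that
\begin{equation} \label{7.1}
\limsup_{j\to\infty}\|\D^2\xi_j\|_{\dot L^m(\Om)}\leq\|\D^2\xi^\dagger\|_{\dot L^m(\Om)} .
\end{equation}
Since $0\leq\xi_j\leq M$, the sequence is bounded in $W^{2,m}(\Om)$. Every weak limit point lies in $\mathcal A$ and has the same data as $\xi^\dagger$, so it equals $\xi^\dagger$ by Theorem \ref{th-generic} or Theorem \ref{th-interior}.

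Finally, $\|\D^2\xi\|_{\dot L^m}$ is the norm of $(\D^2\xi,1/m)$ in the uniformly convex space $L^m(\Om;\R^{3\times3}\times\R)$, with normalised measure. Weak convergence and \eqref{7.1} therefore imply strong convergence.
\end{proof}

\end{document}
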